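\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{On Terai's conjecture for sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a,b,c>1$ be coprime integers with $a^2+b^2=c^r$ for some $r\ge2$.
Conjectures of Je\'smanowicz and Terai predict that $(2,2,r)$ is the
only solution of $a^x+b^y=c^z$ in positive integers. We prove this for
every $r\ge10^{12}$. We also show that the counterexamples, for all $r$
taken together, are finite in number and effectively bounded. No
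congruence condition is imposed on $a$, $b$ or $r$.
\end{abstract}

\maketitle

\section{The problem}

It has been known since Mahler~\cite{ma} that, for coprime integers
$a,b,c>1$, only finitely many triples of positive integers $(x,y,z)$
satisfy
\begin{equation}\label{e1}
a^x+b^y=c^z .
\end{equation}
For odd $c$ there are at most two, by a theorem of Scott and
Styer~\cite{ss}. The difficulty is to exclude a second solution when one
is given. After Sierpi\'nski~\cite{si} had done so for $3^x+4^y=5^z$,
Je\'smanowicz~\cite{je} asked for the same result for all Pythagorean
triples, and Terai~\cite{te} extended the question to other exponents.
The general statement has needed several corrections, which are described
in the survey~\cite{lss}. Its most studied case concerns the integers
satisfying
\begin{equation}\label{e2}
a^2+b^2=c^r,\qquad a,b,c>1,\quad \gcd(a,b)=1,\quad r\ge2 .
\end{equation}

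\begin{conj}\label{conj}
If \eqref{e2} holds, then $(x,y,z)=(2,2,r)$ is the only solution
of~\eqref{e1} in positive integers.
\end{conj}

The results closest to ours confirm the conjecture, up to finitely many
quadruples $(a,b,c,r)$, in the following two families.
\begin{enumerate}
\item[$(\alpha)$] (Cipu--Mignotte~\cite{cm}, improving on Le~\cite{le})
$r$ is odd, $a\equiv2\pmod4$ and $b\equiv3\pmod4$. A counterexample then
has $r\le769$. Finiteness is deduced from Siegel's theorem on integral
points, so no bound for $c$ is obtained.
\item[$(\beta)$] (Luca~\cite{lu}) $a$ and $b$ are, up to sign, the real
and imaginary parts of $(m+\ii)^r$ with $m$ even. This result is
effective. Miyazaki~\cite{mi1} showed that a counterexample has
$r\le10^{74}$ and $m\le10^{34}$, and improved on this in~\cite{mi2}.
\end{enumerate}

The aim of this paper is to treat all the solutions of~\eqref{e2} at
once, and effectively.

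\begin{theorem}\label{ta}
Conjecture~\ref{conj} is true whenever $r\ge10^{12}$.
\end{theorem}

\begin{theorem}\label{tb}
There is an effectively computable absolute constant $C_0$ such that
Conjecture~\ref{conj} is true whenever $c^r>C_0$. In particular, it fails
for at most finitely many quadruples $(a,b,c,r)$.
\end{theorem}

Thus the main theorem of~\cite{cm} holds without any of its three
congruence hypotheses, and it becomes effective.

In $(\alpha)$ the congruences force $x$ and $y$ to be even, so
that~\eqref{e1} factors over the Gaussian integers. We have no such
information, and we use two auxiliary constructions instead. Suppose that
$a^x>b^y$ and that $x$ and $c^r$ are large. The first construction shows
that $a^2/c^r$ cannot be very close to a root of a polynomial of small
height. It is a version of the Thue--Siegel principle (see
Bombieri~\cite{bo1}); two solutions of $X+Y=1$ are compared in a related
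way by Beukers and Schlickewei~\cite{bs}. The second construction uses
expansions at the primes dividing $b$, in the spirit of the $G$-function
approach to Runge's theorem (cf.~\cite{bo2}), and produces just such a
polynomial. Linear forms in two logarithms enter much as they do in
\cite{le,cm,hl}. Once the exponents are bounded we are left, as
in~\cite{cm}, with finitely many curves. On these we use theorems of Runge
and Skolem in place of Siegel's.

Section~\ref{s2} collects elementary facts, Section~\ref{s3} contains the
two constructions, and the theorems are proved in Section~\ref{s4}. The
last section gives a numerical bound for the exponents.
Conjecture~\ref{conj} itself is not settled here: it is reduced to a
finite computation, which is far too long to carry out.

\section{Arithmetic restrictions}\label{s2}

Throughout, \eqref{e2} holds and $(x,y,z)\ne(2,2,r)$ is a solution
of~\eqref{e1}. The numbers $a,b,c$ are pairwise coprime, and $c$ is odd
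because $c^r\not\equiv2\pmod4$. Factoring in $\ZZ[\ii]$ gives
\begin{equation}\label{gauss}
a+b\ii=\zeta\,(u+v\ii)^r,\qquad \zeta^4=1,\quad c=u^2+v^2,\quad\gcd(u,v)=1 .
\end{equation}
In particular $c\ge5$. By symmetry we assume $a^x>b^y$. Put
\begin{gather*}
L=\log c,\qquad H=rL,\qquad D=rx-2z,\qquad E=2z-ry,\\
\eta=\frac{a^2}{c^r}=e^{-\lambda},\qquad \xi=\frac{b^y}{c^z},\qquad
\theta=\frac{\lambda}{H},\qquad \beta=\frac{2\log b}{H},\qquad
\sigma=\frac{y\log b}{zL}.
\end{gather*}
Then $\theta,\beta,\sigma$ lie in $(0,1)$, we have $0<\xi<1/2$, and
\begin{equation}\label{id}
(1-\xi)^2=\eta^xc^D,\qquad \xi^2=(1-\eta)^yc^{-E}.
\end{equation}

\begin{lemma}\label{lD}
One has $D>0$, $E\ne0$ and $\log b<DL<x\lambda$.
\end{lemma}

\begin{proof}
Suppose $D=0$, so that $(a^x+b^y)^2=(a^2+b^2)^x$. This is impossible for
$x=1$, and for $x=2$ it gives the excluded solution. If $x\ge3$ then
$y>x$, and $b^y$ divides $(a^2+b^2)^x-a^{2x}$. For each prime $p\mid b$,
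the $p$-adic valuation of this difference is $2v_p(b)+v_p(x)$. Hence
$b^{y-2}\mid x$, although $b^{y-2}\ge2^{x-1}>x$. So $D\ne0$. The
assumption $a^x>b^y$ was not used, so $E\neq0$ by symmetry.

By~\eqref{id} we have $1/4<c^D<\eta^{-x}$, whence $0<DL<x\lambda$.
Finally $c^{rx}\equiv a^{2x}\equiv c^{2z}\pmod b$, so $b$ divides $c^D-1$.
\end{proof}

Let $R_n\in\ZZ[X]$ be the Chebyshev-type polynomial defined by
$R_n(4\sin^2\phi)=4\sin^2n\phi$. It has degree $n$ and leading
coefficient $\pm1$, and all the roots of $R_n$ and of $4-R_n$ lie in
$[0,4]$. Call a pair $(n,\tau)$ \emph{admissible} if
\[
n\mid r,\qquad 0\le\tau\le4,\qquad c^{r/n}\tau\in\ZZ,\qquad R_n(\tau)=4\eta .
\]
For instance, $(1,4\eta)$ is admissible. For any admissible pair we write
$V=c^{r/n}$. Since $V^nR_n(\tau)=4a^2$ is prime to $V$, the denominator
of $\tau$ is exactly $V$.

\begin{lemma}\label{llift}
There is an admissible pair with $n\ge2$ such that $|F(\tau)|\le n^2\eta$
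holds for $F=X$ or for $F=R_n/X$. Moreover, $\min(a,b)^2\ge c/r^2$.
\end{lemma}

\begin{proof}
If $r$ is even, take $n=2$ and $\tau=2-2b/c^{r/2}$; note that
$R_2=X(4-X)$. If $r$ is odd, write $b+a\ii=(u'+v'\ii)^r$ and take $n=r$
and $\tau=4v'^2/c$.

Put $G=R_n/X$ and $\tau=4\sin^2\phi$ with $0<\phi\le\pi/2$. Then
$G(\tau)\ge1$ if $\phi\le\pi/(2n)$, and $\tau\ge4/n^2$ otherwise. As
$\tau G(\tau)=4\eta$, the smaller of $\tau$ and $G(\tau)$ is at most
$n^2\eta=n^2a^2/V^n$. It is also a positive rational number whose
denominator divides $V^{n-1}$. Hence $a^2\ge V/n^2\ge c/r^2$. The same
argument applies to $b$.
\end{proof}

We denote by $\hh$ the absolute logarithmic Weil height (projective, in
the case of vectors) and by $\MM$ the Mahler measure. The \emph{length} of
a polynomial is the sum of the absolute values of its coefficients; it is
an upper bound for $\MM$. Both constructions rest on Siegel's lemma in the
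following form, due to Bombieri and Vaaler~\cite{bv}.

\begin{lemma}\label{lsiegel}
Let $\mathbf w_1,\dots,\mathbf w_m\in\overline{\QQ}{}^N$, with $m<N$, be
nonzero vectors whose span is stable under Galois conjugation. Then there
is a nonzero $\mathbf p\in\ZZ^N$ with $\mathbf w_j\cdot\mathbf p=0$ for all
$j$ and
\[
\log\max_i|p_i|\le\frac1{N-m}\sum_{j=1}^m
\Bigl(\hh(\mathbf w_j)+\tfrac12\log N\Bigr).
\]
\end{lemma}

\section{Bounds for $a$, $b$ and the exponents}\label{s3}

Put $X_0=\exp(10^4)$ and $\ell=\log x$. In this section we assume that
\begin{equation}\tag{$*$}\label{star}
r\ge10^{12}\qquad\text{or}\qquad\min(x,H)\ge X_0 .
\end{equation}
This will lead to a contradiction in Section~\ref{s4}. We often use the
fact that $\ell\ge10^4$ implies $x\ge\ell^{1000}$.

\subsection{A first application of linear forms}

Let $\gamma\in\QQ(\ii)$ have modulus $1$ and not be a root of unity, and
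let $b_1,b_2$ be positive integers. Th\'eor\`eme~3 of Laurent, Mignotte
and Nesterenko~\cite{lmn} gives, for the principal logarithm,
\[
\log|b_2\log\gamma-b_1\pi\ii|\ge
-8.87A\max\Bigl\{17,\ \log\Bigl(\frac{b_1}{2A}+\frac{b_2}{68.9}\Bigr)+7.38\Bigr\}^2,
\]
where $A=\max\{20,\ 10.98|\log\gamma|+2\hh(\gamma)\}$.

\begin{lemma}\label{lfirst}
One has $\beta-\theta\ge10^{-7}$ and $z/r\ge10^{-8}x$. If $r\ge10^{12}$,
then moreover $\theta+(1-\beta)\le10^{-6}$, $x\ge4\cdot10^5$ and
$z/r\ge10^5$.
\end{lemma}

\begin{proof}
Let $\gamma$ be $(u+v\ii)/(u-v\ii)$ or its conjugate, whichever has
positive argument. Then $\hh(\gamma)=L/2$, and $|\gamma^{2r}-1|=4ab/c^r$
by~\eqref{gauss}. The principal logarithm of $\gamma^{2r}$ is
$\Lambda=2r\log\gamma-b_1\pi\ii$ with $0\le b_1\le2r$. Put
$h_0=\max\{17,5+\log r\}$. Since $A\le22.5L$, we get
$\log|\Lambda|\ge-200h_0^2L$. (If $b_1=0$, this follows instead from
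$|\Lambda|\ge|\gamma-1|\ge c^{-1/2}$.) As
$|\gamma^{2r}-1|\ge2|\Lambda|/\pi$, we obtain
\[
\theta+(1-\beta)=\frac2H\log\frac{c^r}{ab}\le\frac{401h_0^2}{r}.
\]
The right side is less than $1/2$ for $r\ge10^6$, and less than $10^{-6}$
for $r\ge10^{12}$. If $r<10^6$, then $H\ge X_0$, and Lemma~\ref{llift}
gives
\[
(\beta-\theta)H=\log(a^2b^2/c^r)\ge L-\log(2r^2)\ge L/2 .
\]
So $\beta-\theta\ge10^{-7}$ in all cases. The other assertions follow
from $z/r>x(1-\theta)/2$, which restates $c^z>a^x$, and from
$x\theta>\beta/2$, which is contained in Lemma~\ref{lD}.
\end{proof}

\subsection{Comparing the two solutions}

\begin{proposition}\label{pTS}
Let $(n,\tau)$ be admissible. Let $f\ge1$ be an integer, and let
$\kappa\ge2$, $0<\omega\le2$ and $0<\eps\le1/2$. Suppose that a nonzero
$F\in\ZZ[X]$ of degree at most $f$ satisfies
\[
\MM(F)\le e^{\kappa f},\qquad |F(\tau)|\le e^{\kappa f}V^{-\omega f},
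\]
and that
\begin{equation}\label{large}
\frac zr\ge\frac{40(f+n)}{\eps},\qquad
H\ge\frac{10^5\kappa n(f+n)}{\eps^3}.
\end{equation}
Then $\beta\sigma+\omega(1-\sigma)<\theta+2\eps$.
\end{proposition}

\begin{proof}
Put $h_1=\log V=H/n$ and $h_2=zL$. The rows of the following table
describe the position of the point $(\tau,\xi)$ at the primes dividing
$c$, at those dividing $a$, at those dividing $b$, and at the real place.
\[
\begin{array}{c|ccccc}
j&F_j&f_j&y_j&s_j&t_j\\ \hline
1&&1&&1&1\\
2&R_n&n&1&1-\theta&(x\log a)/h_2\\
3&4-R_n&n&0&\beta&\sigma\\
4&F&f&0&\omega&1-\sigma
\end{array}
\]
Suppose the conclusion is false. Since $t_2>1-1/h_2\ge1-\eps$, we have
$\sum s_jt_j\ge2+\eps$. Multiply all the $s_j$ by a common factor in
$(0,1]$ so that $\sum s_jt_j=2+\eps$. Put
\[
\rho=1-\eps/3,\qquad d=\lceil18/\eps\rceil,\qquad\delta=dh_2/h_1=dnz/r .
\]
Then $36\le d\le18.5/\eps$ and $d\le\delta$. For $0\le k\le d$ let
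\[
e_j(k)=\Bigl\lfloor\frac{t_j\delta}{f_j}
\max\Bigl\{0,\ \rho-\frac{k}{s_jd}\Bigr\}\Bigr\rfloor .
\]
By construction,
\begin{equation}\label{weight}
s_jf_jh_1\bigl(e_j(k)+1\bigr)+t_jh_2k\ge\rho s_jt_j\delta h_1 .
\end{equation}
Since $\sum t_j\le3$ and $\rho^2(1+\eps/2)\le1-\eps/6$, we also have
\begin{equation}\label{count}
\sum_{j,k}f_je_j(k)\le\sum_jt_j\delta\Bigl(1+\frac{\rho^2s_jd}2\Bigr)
\le3\delta+\Bigl(1-\frac\eps6\Bigr)\delta d\le\delta d .
\end{equation}

\emph{The auxiliary polynomial.} We look for a nonzero $P\in\ZZ[X,Y]$, of
degree at most $\delta$ in $X$ and at most $d$ in $Y$, such that for
$0\le k\le d$:
\begin{enumerate}
\item[(i)] the coefficient of $Y^{d-k}$ has degree at most
$\lfloor\delta\rfloor-e_1(k)$;
\item[(ii)] for $j=2,3,4$, when $P$ is expanded in powers of $Y-y_j$, the
coefficient of $(Y-y_j)^k$ is divisible by $F_j^{e_j(k)}$ in $\QQ[X]$.
\end{enumerate}
There are $N=(\lfloor\delta\rfloor+1)(d+1)>\delta d+\delta$ unknowns and,
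by~\eqref{count}, at most $\delta d$ linear conditions. Those in (i) have
height $0$. We express (ii) as the vanishing of Taylor coefficients at the
points $(\gamma,y_j)$ with $F_j(\gamma)=0$. Such a condition has height at
most $\delta\,\hh(\gamma)+(\delta+d)\log2$. The heights of the roots of
$F_j$, counted with multiplicity, add up to at most
$\log\MM(F_j)\le\kappa f_j$, and
$(\delta+d)\log2+\frac12\log N\le2\delta$. By Lemma~\ref{lsiegel}
and~\eqref{count}, there is a $P$ whose coefficients have maximal absolute
value $\|P\|$ with
\[
\log\|P\|\le(\kappa+2)d\delta\le2\kappa d\delta .
\]

\emph{Nonvanishing.} By~\eqref{large} we have $h_1>2\kappa d^2$, so
$\|P\|<c^z$. As $c^z$ is the denominator of $\xi$, the polynomial
$Q(X)=P(X,\xi)$ is not identically zero. Let $l$ be its order of vanishing
at $\tau$.

Write $P=\sum P_k(X)Y^k$, choose a maximal linearly independent set among
the $P_k$, and let $W=\det(P_k^{(i)}/i!)\in\ZZ[X]$ be its Wronskian. Then
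$W\ne0$. Since $Q$ is a nonzero linear combination of the chosen $P_k$,
the order of $W$ at $\tau$ is at least $l-d$. By Gauss's lemma, the
leading coefficient of $W$ is therefore at least $V^{l-d}$ in absolute
value. Each $P_k^{(i)}/i!$ has length at most $e^\delta\|P\|$, so $W$ has
length at most $((d+1)e^\delta\|P\|)^{d+1}\le\exp(3\kappa d^2\delta)$.
Hence
\begin{equation}\label{order}
l\le d+3\kappa d^2\delta/h_1 .
\end{equation}

\emph{Two estimates for an integer.} Put $P^*=\partial_X^lP/l!$ and
\[
Z=V^{\lfloor\delta\rfloor}c^{zd}P^*(\tau,\xi)\in\ZZ\setminus\{0\},\qquad
T_j=\rho s_jt_j\delta h_1-s_jf_jh_1(l+1).
\]
The polynomial $P^*$ satisfies (i) and (ii) with
$e_j^*(k)=\max\{0,e_j(k)-l\}$ in place of $e_j(k)$. For $j=2,3$ the
divisibility holds in $\ZZ[X]$, because $\pm F_j$ is monic. We have
\[
V^nF_2(\tau)=4a^2,\quad c^z(\xi-1)=-a^x,\quad
V^nF_3(\tau)=4b^2,\quad c^z\xi=b^y .
\]
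Thus $Z$ is an integral linear combination of the numbers
$V^{e_1^*(k)}c^{zk}$ $(0\le k\le d)$. It is likewise a combination of the
numbers $a^{2e_2^*(k)+xk}$, and of the numbers $b^{2e_3^*(k)+yk}$. So $Z$
is divisible by the least member of each of these three families. As
$a,b,c$ are pairwise coprime, \eqref{weight} yields
\[
\log|Z|\ge T_1+T_2+T_3 .
\]

On the other hand, the coefficient of $Y^k$ in $P^*$ is $F^{e_4^*(k)}G_k$
with $G_k\in\QQ[X]$. Since $\MM(F)\ge1$, we have
$|G_k(\tau)|\le5^\delta\MM(G_k)\le(5e)^\delta\|P\|$. From
$fe_4^*(k)\le\delta$ and~\eqref{weight} we get
$|F(\tau)|^{e_4^*(k)}\xi^k\le\exp(\kappa\delta-T_4)$. Summing over $k$, we
find
\[
\log|Z|\le2\delta h_1+3\kappa d\delta-T_4 .
\]

We compare the two estimates, using $\rho(2+\eps)\ge2+\eps/6$,
$\sum s_jf_j\le3(f+n)$ and~\eqref{order}. The result is
\[
\frac\eps6\le\frac{3\kappa d}{h_1}+\frac{3(f+n)(l+1)}{\delta}
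\le\frac{3.1(f+n)r}{z}+\frac{10(f+n)\kappa d^2}{h_1}.
\]
By~\eqref{large}, each of the last two terms is less than $\eps/12$. This
is a contradiction.
\end{proof}

\subsection{A second application of linear forms}

\begin{lemma}\label{lsecond}
One has $\sigma\le1/2$ and $x\le6000L$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pTS} to $(n,\tau)=(1,4\eta)$, with $F=X$, $f=1$,
$\kappa=2$ and $\omega=\theta$. Take $\eps=1/10$ if $r\ge10^{12}$, and
$\eps=10^{-8}$ otherwise. Condition~\eqref{large} follows
from~\eqref{star} and Lemma~\ref{lfirst}. We get
$(\beta-\theta)\sigma<2\eps$, so $\sigma\le1/2$ by Lemma~\ref{lfirst}.

Consequently $\Lambda=z\log c-x\log a=-\log(1-\xi)$ satisfies
$0<\Lambda\le2\xi\le2a^{-x/2}$. The integers $a$ and $c$ are
multiplicatively independent, and $\log a=(1-\theta)H/2>1$. Corollary~2 of
Laurent~\cite{lau}, with $m=10$, gives
\[
\log\Lambda\ge-25.2\max\Bigl\{10,\
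0.38+\log\Bigl(\frac xL+\frac z{\log a}\Bigr)\Bigr\}^2L\log a .
\]
Since $z/\log a\le2x/L$, the number $s=x/L$ satisfies
$s\le1+50.4\max\{10,\,0.38+\log3s\}^2$. This implies $s\le6000$.
\end{proof}

The next lemma exploits the reducibility of $R_n$.

\begin{lemma}\label{ltheta}
If $\ell\ge10^4$ and $r\le\ell^3$, then $\theta\le x^{-1/4}$. In all cases
$\theta\le10^{-6}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pTS} to the pair $(n,\tau)$ and the polynomial $F$
of Lemma~\ref{llift}, with $f=n-1$, $\kappa=2$, $\omega=n\theta/(n-1)$ and
$\eps=x^{-3/10}$. The hypotheses on $F$ hold because $\MM(F)\le4^f$,
$n^2\le e^{2f}$ and $\eta=V^{-\omega f}$. Condition~\eqref{large} holds
because $n\le\ell^3$, $z/r\ge10^{-8}x$ and $H\ge x/6000$. We obtain
\[
(\beta-\theta)\sigma+\frac{\theta(1-\sigma)}{n-1}<2\eps ,
\]
whence $\theta<4\ell^3x^{-3/10}\le x^{-1/4}$. By~\eqref{star}, this
applies whenever $r<10^{12}$. For larger $r$, the last assertion is part
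of Lemma~\ref{lfirst}.
\end{proof}

\subsection{Expansions at the primes dividing $b$}

We now know that $x\ge4\cdot10^5$, $H\ge10^{12}$ and $\theta\le10^{-6}$.
Lemmas~\ref{lD} and~\ref{lsecond} give $\lambda>D/6000$, so that
\begin{equation}\label{bbig}
b^2/c^r=1-\eta>10^{-4}.
\end{equation}
Hence $\log b>H/3$, and Lemma~\ref{lD} shows that $r/3<D<\theta rx$. The
integer $\mu=\lceil144D/r\rceil$ therefore satisfies
\begin{equation}\label{mu}
48\le\mu\le147D/r\le147\theta x,\qquad\lambda\ge10^{-6}r\mu .
\end{equation}
From $\sigma\le1/2$ and $\log b>H/3$ we get $ry<3z/2$, that is, $E>z/2$.
Since $2z=rx-D$, it follows that
\begin{equation}\label{Ebig}
144D<E<rx .
\end{equation}

Put $K=\lceil\mu/y\rceil\le\mu$. Let $\mathcal I$ be the set of triples
$\iota=(i,k,m)\in\ZZ^3$ with
\[
0\le i<\mu,\qquad0\le k<K,\qquad0\le Dm-Ek<144D .
\]
It has $144\mu K\le x^2$ elements, and $yk<\mu$ for each of them. To
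$\iota\in\mathcal I$ we attach the numbers
\[
j_\iota=Dm-Ek,\qquad q_\iota=i-xm,\qquad
w_\iota=\eta^i(1-\eta)^{yk}c^{j_\iota}.
\]
By \eqref{mu} and~\eqref{Ebig} we have $k=\lfloor Dm/E\rfloor$,
$0\le m<E\mu/D<147x$ and $i<x$. So the integers $q_\iota$ are pairwise
distinct, and they lie between $-147x^2$ and $x$.

\begin{lemma}\label{lrel}
There are integers $p_\iota$, not all zero, with $|p_\iota|\le x^{19\mu}$
and
\[
\sum_{\iota\in\mathcal I}p_\iota\,q_\iota^{\,\nu}\,w_\iota=0
\qquad\text{for }0\le\nu\le2\mu .
\]
\end{lemma}

\begin{proof}
Consider the series
\[
\varphi_\iota=(1-X)^{q_\iota}Y^{2k}(1-Y)^{2m}\in\ZZ[[X,Y]].
\]
As a rational function, $\varphi_\iota$ takes the value $w_\iota$ at
$(1-\eta,\xi)$, by~\eqref{id}. Give the monomial $X^sY^t$ the weight
$2s+yt$. At most $72\mu K$ monomials have weight less than $12\mu$. The
coefficient of such a monomial in $\varphi_\iota$ has absolute value at
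most
\[
(147x^2)^s(294x)^t\le(294x)^{12\mu}\le x^{18\mu}.
\]
By Lemma~\ref{lsiegel}, there are integers $p_\iota$, not all zero, with
$|p_\iota|\le x^{19\mu}$, such that all the monomials of
$\varphi=\sum p_\iota\varphi_\iota$ have weight at least $12\mu$.

The operator $\partial=(X-1)\,\partial/\partial X$ lowers weights by at
most $2$, and $\partial\varphi_\iota=q_\iota\varphi_\iota$. So for
$\nu\le2\mu$ the sum $S$ in the statement is the value at $(1-\eta,\xi)$
of $\partial^\nu\varphi$, a series with integer coefficients whose
monomials all have weight at least $8\mu$. For each prime $p\mid b$ we have
$|1-\eta|_p=|b|_p^2$ and $|\xi|_p=|b|_p^y$. Thus the series converges
$p$-adically to $S$, and the integer $c^{2r\mu}S$ is divisible by
$b^{8\mu}$.

Now $w_\iota\le c^{144D}\le c^{r\mu}$ and $|q_\iota|\le x^3$, so
$|c^{2r\mu}S|\le(c^{3r}x^{26})^\mu$. Since $x\le6000H$ and $H\ge10^{12}$,
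we have $c^r>10^{16}x^{26}$. Hence $c^{3r}x^{26}<b^8$ by~\eqref{bbig}, and
so $S=0$.
\end{proof}

We fix these integers $p_\iota$. If $\Psi(T)$ is a product of at most
$2\mu$ factors, each equal to $T$ or to some $T-q_\iota$, then
\begin{equation}\label{size}
\sum_{\iota\in\mathcal I}|p_\iota\Psi(q_\iota)|\le x^{2+19\mu+6\mu}<x^{26\mu}.
\end{equation}
The relations of Lemma~\ref{lrel} force many of the $w_\iota$ to have
nearly the same size. This has the following consequence.

\begin{lemma}\label{lgcd}
One has $\ell\ge10^4$, $\theta\le x^{-1/4}$ and $\gcd(D,E)>D/\ell^6$.
\end{lemma}

\begin{proof}
Among the indices with $p_\iota\ne0$, choose $\iota_0$ for which
$w=w_{\iota_0}$ is largest. Put $\Gamma=26\mu\ell$ and
\[
\mathcal J=\{\iota\in\mathcal I:\ e^{-\Gamma}w\le w_\iota\le w\}.
\]
We claim that $|\mathcal J|>2\mu$. Otherwise Lemma~\ref{lrel} gives
$\sum p_\iota\Psi(q_\iota)w_\iota=0$ for
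$\Psi(T)=\prod_{\iota\in\mathcal J\setminus\{\iota_0\}}(T-q_\iota)$. The
term $\iota_0$ has absolute value at least $w$. Every other nonzero term
has $w_\iota<x^{-26\mu}w$, so by~\eqref{size} these terms contribute less
than $w$ altogether. This contradiction proves the claim.

Next we bound $|\mathcal J|$ from above. We have
\[
\log w_\iota=-i\lambda+yk\log(1-\eta)+j_\iota L ,
\]
and the middle term lies in $[-10\mu,0]$ by~\eqref{bbig}. So, within
$\mathcal J$, each pair $(k,m)$ occurs with at most $1+\Gamma/\lambda$
values of $i$, and the $j_\iota$ lie in an interval of length
\[
\Delta=(\mu\lambda+2\Gamma)/L .
\]
Note that $\mu\lambda/L=\mu r\theta\le147\theta D$.

Suppose that $\Gamma\le\lambda$. Then $\Delta\le294\theta D<D$, so each
$k$ occurs with at most one $m$. This gives $|\mathcal J|\le2K\le2\mu$,
which is false. Hence $\lambda<\Gamma$, and~\eqref{mu} yields
\[
r<2.6\cdot10^7\,\ell .
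\]
Under either alternative in~\eqref{star} we now have $\ell\ge10^4$, and
therefore $r\le\ell^3$. Lemma~\ref{ltheta} gives $\theta\le x^{-1/4}$.

Put $g=\gcd(D,E)$ and $D_1=D/g$. From~\eqref{mu} and $x\le6000L$ we get
\[
1+\Gamma/\lambda\le\ell^3,\qquad
\Delta\le147\theta D+5\cdot10^7\,\theta\ell\le\ell^3\theta D .
\]
The $j_\iota$ are multiples of $g$, so they take at most
$1+\ell^3\theta D_1$ values on $\mathcal J$. The value of $j_\iota$
determines $k$ modulo $D_1$, and $j_\iota$ and $k$ together determine $m$.
Since $D_1\le r\mu/144$, each value of $j_\iota$ comes from at most
$1+\mu/D_1\le\ell^3\mu/D_1$ pairs $(k,m)$. Altogether,
\[
2\mu<|\mathcal J|\le\mu\bigl(\ell^6/D_1+\ell^9\theta\bigr).
\]
As $\ell^9\theta<1$, we conclude that $D_1<\ell^6$.
\end{proof}

\section{Main results}\label{s4}

We first show that \eqref{star} never holds. This proves
Theorem~\ref{ta}.

\begin{theorem}\label{tstar}
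Suppose that \eqref{e2} holds and that $(x,y,z)\ne(2,2,r)$ is a solution
of~\eqref{e1} with $a^x>b^y$. Then $r<10^{12}$ and
$\min(x,r\log c)<\exp(10^4)$.
\end{theorem}

\begin{proof}
Assume~\eqref{star}, and keep the notation of Section~\ref{s3}. Let $j_0$
be the largest $j_\iota$ with $p_\iota\ne0$. Let $i_0$ be the least $i$
occurring in an index with $j_\iota=j_0$ and $p_\iota\ne0$. At most
$K\le\mu$ indices have $j_\iota=j_0$ and $i=i_0$, and their $q_\iota$ are
distinct. By Vandermonde's determinant, there is a $\nu$ with
$0\le\nu<\mu$ such that the sum of $p_\iota q_\iota^{\,\nu}$ over these
indices is not zero. Put
\[
F(X)=16^\mu\sum_{j_\iota=j_0}p_\iota\,q_\iota^{\,\nu}\,(X/4)^i(1-X/4)^{yk}.
\]
This polynomial has integer coefficients and degree less than $2\mu$. It
is nonzero, as the coefficient of $X^{i_0}$ shows. By~\eqref{size}, its
length is at most $32^\mu x^{26\mu}\le x^{28\mu}$.

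The remaining indices with $p_\iota\ne0$ have $j_\iota\le j_0-g$, where
$g=\gcd(D,E)$. Dividing the relation of Lemma~\ref{lrel} by $c^{j_0}$ and
using~\eqref{size}, we therefore get
\[
|F(4\eta)|\le x^{28\mu}c^{-g}.
\]
Apply Proposition~\ref{pTS} to $(n,\tau)=(1,4\eta)$, with
\[
f=2\mu,\qquad\kappa=14\ell,\qquad\omega=\frac g{2r\mu},\qquad\eps=\ell^{-8}.
\]
By~\eqref{mu} and Lemma~\ref{lgcd} we have $\ell^{-7}<\omega<1$ and
$f+1\le300x^{3/4}$. Condition~\eqref{large} holds because
$z/r\ge10^{-8}x$, $H\ge x/6000$ and $x^{1/4}\ge\ell^{250}$. Since
$\sigma\le1/2$, the proposition gives
\[
\tfrac12\ell^{-7}<x^{-1/4}+2\ell^{-8}.
\]
This is false for $\ell\ge10^4$.
\end{proof}

It remains to deal with fixed exponents. We use two classical theorems,
the first due to Runge and the second to Skolem. Explicit bounds are given
by Walsh~\cite{wa}; for Runge's theorem see also~\cite{hs}.

\begin{lemma}\label{lRS}
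Let $G\in\ZZ[X,Y]$ be irreducible over $\QQ$. Suppose either that the
leading form of $G$ is not a constant multiple of a power of an
irreducible form, or that $G(0,0)=0$. Then the solutions of $G(u,v)=0$ in
coprime integers are bounded by a constant which is effectively computable
from $G$.
\end{lemma}

Our curves may be reducible, so we have to check that the lemma applies to
every component.

\begin{proposition}\label{pfixed}
Fix $r\ge2$ and $(x,y,z)\ne(2,2,r)$. If \eqref{e1} and~\eqref{e2} hold,
then $c$ is bounded by an effectively computable function of $r,x,y,z$.
\end{proposition}

\begin{proof}
Taking $a^x>b^y$, we have $rx>2z$ and $ry\ne2z$ by Lemma~\ref{lD}. If
$x=y$, then $c^z>a^x>(c^r/2)^{x/2}$, so $c\le c^D<2^x$. Otherwise we drop
the convention $a^x>b^y$ and, after interchanging $(a,x)$ and $(b,y)$ if
necessary, assume that
\[
x>y,\qquad rx>2z,\qquad ry\ne2z .
\]
With $\zeta$ as in~\eqref{gauss}, define forms $A,B\in\ZZ[X,Y]$ by
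$A+B\ii=\zeta(X+Y\ii)^r$. The coprime pair $(u,v)$ is a zero of
\[
\Phi=A^x+B^y-(X^2+Y^2)^z,
\]
and hence of an irreducible factor $G$ of $\Phi$. Let $G_0$ be the leading
form of $G$; it divides $A^x$. By Lemma~\ref{lRS} we may suppose that
$G(0,0)\ne0$. We claim that then $A$ divides $G_0$.

For a form $F$, write $F[\phi]=F(\cos\phi,\sin\phi)$. The zeros of
$A[\phi]$ and $B[\phi]$ alternate, at distance $\pi/(2r)$ from each other,
and $A$ is a product of $r$ non-proportional real linear forms. If $\phi$
is one of these zeros, then
\[
\Phi(s\cos\phi,s\sin\phi)=\pm s^{ry}-s^{2z}\quad\text{or}\quad
\pm s^{rx}-s^{2z}.
\]
This is a nonzero polynomial in $s$ whose nonzero roots have modulus $1$.
Its factor $G(s\cos\phi,s\sin\phi)$ has constant term $G(0,0)\ne0$. Hence,
at such a $\phi$, either $G_0[\phi]=0$ or $|G_0[\phi]|=|G(0,0)|$.

Suppose that $A[\phi_0]=0$ but $G_0[\phi_0]\ne0$. Then $G_0[\phi]$ has no
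zero on the interval $|\phi-\phi_0|\le\pi/(2r)$. It is a constant multiple
of a nonempty product of factors $\sin(\phi-\phi_j)$, so $\log|G_0[\phi]|$
is strictly concave on that interval. But this function takes the same
value $\log|G(0,0)|$ at the midpoint and at both ends. This contradiction
proves the claim.

Finally, $A$ is reducible over $\QQ$. Indeed, up to sign it is the real or
the imaginary part of $(X+Y\ii)^r$. The imaginary part is divisible by
$Y$. The real part is divisible by $X$ for odd $r$, and is a difference of
two squares for even $r$. As $A$ is squarefree, $G_0$ has two
non-proportional irreducible factors, and Lemma~\ref{lRS} bounds
$c=u^2+v^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tb}]
Consider a counterexample with $a^x>b^y$ and $r\log c\ge X_0$.
Theorem~\ref{tstar} gives $r<10^{12}$ and $x<X_0$. By Lemma~\ref{llift} we
have $b^2\ge c/r^2\ge\sqrt c$. Together with $b^y<c^z$ and $D>0$, this
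gives
\begin{equation}\label{yz}
y<4z<2rx<2\cdot10^{12}X_0 .
\end{equation}
So $(r,x,y,z)$ belongs to an explicit finite set, and
Proposition~\ref{pfixed} bounds $c$ effectively.
\end{proof}

\section{Further results}

We have not computed $C_0$, but the exponents of a counterexample can be
bounded numerically.

\begin{cor}
If \eqref{e2} holds, then every solution $(x,y,z)\ne(2,2,r)$ of~\eqref{e1}
satisfies $\max(x,y,z)<\exp(30010)$.
\end{cor}

\begin{proof}
If $r\log c\ge X_0$, use~\eqref{yz}. Otherwise use the inequality
$\max(x,y,z)<6500(\log\max(a,b,c))^3$, which Hu and Le~\cite{hl} proved
for all solutions of~\eqref{e1} with coprime $a,b,c>1$.
\end{proof}

In the family $(\alpha)$ the exponent bounds of~\cite{cm} remain much
smaller than these. Proposition~\ref{pfixed} can be applied directly to
the exponents left open there.

\end{document}
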